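\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wn}[1]{[\![#1]\!]}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\title{Almost global solutions to the Landau--Lifshitz equation on arbitrary bounded domains and compact manifolds}
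\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost global existence for the Landau--Lifshitz equation with biaxial anisotropy and Neumann boundary condition, on every smooth bounded domain and every compact manifold of any dimension. For almost every exchange constant and every $r$, smooth compatible data which are $\ep$-close to the ground state in a high Sobolev norm give solutions that stay smooth and small up to time $\ep^{-r}$. No damping is needed, and the result is uniform in the Gilbert damping $\al\in[0,1]$. If $\al\geq\ep^r$, the solution is global. The same conclusions hold for Schr\"odinger flows with potential into any K\"ahler manifold under a weak non-resonance condition.
\end{abstract}
\maketitle

\section{Introduction}
We study the lifespan of small smooth solutions to
\begin{equation}\label{LL}
\begin{cases}
\p_tu+\al\,u\times\p_tu=u\times\big(y\Delta u-\n V(u)\big),&(x,t)\in\Omega\times\Real^+,\\
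\p_\nu u=0,&(x,t)\in\p\Omega\times\Real^+,\\
u(\cdot,0)=u_0:\overline\Omega\to\mathbb S^2.
\end{cases}
\end{equation}
Here $\Omega\subset\Real^d$ is a smooth bounded domain, $y>0$ is the exchange constant, $V$ is the anisotropy energy and $\al\in[0,1]$ is the damping. The model case is a biaxial ferromagnet,
\begin{equation}\label{biax}
V(u)=\tfrac12\big(b_1(u^1)^2+b_2(u^2)^2\big),\qquad 0<b_1<b_2,
\end{equation}
near its ground state $p=(0,0,1)$.

When $\al=0$, spin waves neither escape nor decay, and for $d\geq3$ the conserved energy is supercritical. Energy estimates give a lifespan which is a fixed negative power of the size of the data. The question is whether every power can be reached. We show that it can, for almost every $y$, whatever the shape of $\Omega$.

\subsection{Definitions and background}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $d\ge1$, with smooth and possibly empty boundary. Let $(N,J,h)$ be a K\"ahler manifold, and let $V\in C^\infty(N)$ have a nondegenerate local minimum at $p$, with $V(p)=0$. Put
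\[
E(u)=\int_M\tfrac12|du|^2+V(u),\qquad G(u)=\tau(u)-\n V(u),
\]
where $\tau(u)$ is the tension field. The Schr\"odinger flow with potential $V$ and damping $\al$ is
\begin{equation}\label{SF}
\p_tu+\al J\p_tu=JG(u),\qquad \p_\nu u|_{\p M}=0,\qquad u(\cdot,0)=u_0.
\end{equation}
Problem \eqref{LL}, which goes back to \cite{LL}, is the case $N=\mathbb S^2$, $J=u\times$, $M=\overline\Omega$, with the Euclidean metric divided by $y$.

Local smooth Schr\"odinger flows on domains without boundary were constructed by Sulem, Sulem and Bardos \cite{SSB} and by Ding and Wang \cite{DW}. On $\Real^d$, small Schr\"odinger maps into $\mathbb S^2$ are global thanks to dispersion \cite{BIKT}, while large ones can blow up \cite{MRR}. For the Neumann problem with $\al=0$, $V=0$, $N=\mathbb S^2$ and $d\leq3$, the local theory is due to Chen and Wang \cite{CW1,CW2,CW3}. For fixed $\al>0$, regular solutions on bounded domains were studied under smallness assumptions in \cite{CF,AB,FT}. These last results rely on parabolicity.

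Long time existence for Hamiltonian equations on compact domains is usually proved with Birkhoff normal forms \cite{BG,BDGS}. When the nonlinearity contains derivatives, lifespans $\ep^{-r}$ for all $r$ have been obtained in special geometries, such as the circle \cite{BD} and spheres \cite{De}. For derivative and quasilinear Schr\"odinger equations on higher dimensional tori, \cite{FGI,FM} reach fixed powers of $\ep^{-1}$.

For \emph{semilinear} equations the geometric restrictions have recently been lifted. Building on \cite{BFG}, Bambusi, Bernier, Gr\'ebert and Imekraz \cite{BBGI} proved almost global existence on every closed manifold under weak non-resonance. Sun, Li and Dong \cite{SLD} then treated the Dirichlet problem for the Klein--Gordon equation in dimensions two and three. These two papers are the closest to ours. Both assume that the nonlinearity maps a Sobolev space into itself. In \eqref{LL}, the term $(u-p)\times\Delta u$ loses two derivatives, as many as the linear part. To our knowledge, no almost global result for such an equation was known on a general manifold, with or without boundary.

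\subsection{Main results on almost global solutions}
We measure $u-p$ in a fixed chart centered at $p$. A smooth map $u_0$ is \emph{compatible} if all the formal derivatives $\p_t^ju|_{t=0}$, $j\geq0$, computed from the equation, satisfy the Neumann condition. This is necessary for a smooth solution to exist. It holds for every $\al$ if $u_0$ is constant near $\p M$, and it is void if $\p M=\emptyset$.

Let $B=\operatorname{Hess}V(p)$ and $J_0=J(p)$. The set $\fS$ of \emph{frequencies} consists of those $\om$ for which $\lambda+B-i\om J_0$ is singular for some Neumann eigenvalue $\lambda$ of $-\Delta$. It is a discrete symmetric subset of $\Real\setminus\{0\}$.

\begin{defn}\label{NR}
We say that $\mathrm{(NR)}$ holds if for every integer $q\ge1$ there is $\gamma>0$ with the following property. For all large $x$ there is $\mu\in[x,2x]$ such that
\[
|\om+\om_1+\dots+\om_l|\geq\mu^{-\gamma},\qquad|\om+\om'+\om_1+\dots+\om_l|\geq\mu^{-\gamma}
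\]
whenever $0\le l\leq q$, all the frequencies belong to $\fS$, $\om,\om'>\mu$, and $|\om_1|,\dots,|\om_l|\leq\mu$.
\end{defn}

\begin{thm}\label{thm1}
Assume $\mathrm{(NR)}$. For all $r\geq1$, $\sigma\in\mathbb N$ and $\theta\in(0,1)$ there are $s\in\mathbb N$ and $\ep_0>0$ such that the following holds. Let $\al\in[0,1]$ and $0<\ep\leq\ep_0$, and let $u_0$ be smooth and compatible with $\norm{u_0-p}_{H^s}\leq\ep$. Then \eqref{SF} has a unique smooth solution on $M\times[0,\ep^{-r}]$, and
\begin{equation}\label{main}
\norm{u(t)-p}_{H^\sigma}\leq\ep^{1-\theta}\qquad\text{for }0\leq t\leq\ep^{-r}.
\end{equation}
If $\al=0$, the same is true on $[-\ep^{-r},0]$.
\end{thm}

Condition (NR) is typical when the target is a surface.

\begin{thm}\label{thm2}
Let $\dim_{\Real}N=2$, and suppose that $B$ has two distinct eigenvalues. For every $(M,g)$, condition $\mathrm{(NR)}$ holds on $(M,g/y)$ for almost every $y>0$. In particular, on every smooth bounded domain, Theorem \ref{thm1} applies to \eqref{LL}--\eqref{biax} for almost every $y>0$.
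\end{thm}

\subsection{Global solutions with weak damping}
A direct energy estimate gives global solutions for data of size $c\al$. Under (NR), any positive power of $\al$ is enough.

\begin{thm}\label{thm3}
In Theorem \ref{thm1}, $s$ and $\ep_0$ can be chosen so that, if moreover $\al\geq\ep^r$, the solution is global, \eqref{main} holds for all $t\geq0$, and $u(t)\to p$ exponentially in every Sobolev norm.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] Changing $y$ amounts to dilating $\Omega$. So the results hold for every shape and almost every size of the sample.
\item[(2)] In the semilinear results \cite{BBGI,SLD}, the low norm stays $O(\ep)$. We only obtain $\ep^{1-\theta}$.
\item[(3)] Theorem \ref{thm2} does not cover $b_1=b_2$, and the nonlocal stray field is not included in \eqref{LL}.
\end{itemize}
\end{rem}

We now describe the proof. It uses no normal form transformation. We differentiate and localize only in time, since both operations preserve the boundary condition.
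\begin{itemize}
\item[(1)] While a fixed low norm is small, all high norms grow at most polynomially. This uses the K\"ahler structure. As in Chen and Wang \cite{CW2}, we estimate time derivatives and recover spatial regularity from the Neumann elliptic estimate. For modified energies built from time derivatives, see also \cite{PTV}.
\item[(2)] We write $u-p=a+w$, where the time spectrum of $a$ lies near sums of low frequencies. By elliptic regularity and the energy bound, $a$ is small in $H^\sigma$. Initially $w$ is smaller than a very high power of $\ep$.
\item[(3)] By (NR), the part $b$ of $w$ generated by the high positive frequencies separates from the rest. It solves the equation linearized at $a$, up to a quadratic error. Hence its symplectic action is almost non-increasing. This action controls $w$ in $L^2$.
\item[(4)] The errors in (3) lose derivatives. By (1), this costs only a fixed power of the time, which the smallness of $w$ absorbs.
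\end{itemize}
The idea of combining an almost conserved action of the high modes with a growth bound comes from \cite{BFG,BBGI}. Working in time frequency is related to the modulated Fourier expansions of Cohen, Hairer and Lubich \cite{CHL}, although we filter the true solution and do not expand it.

Section \ref{s:pre} contains preliminary material. Section \ref{s:loc} gives local existence and polynomial growth. The decomposition is constructed in Section \ref{s:freq}. Theorems \ref{thm1} and \ref{thm3} are proved in Section \ref{s:action}, and Theorem \ref{thm2} in Section \ref{s:NR}.

\section{Preliminary}\label{s:pre}
We may assume that $\sigma>d/2+3$ is odd, so $\sigma\ge5$, and that $\theta\leq1/10$. Let $\norm{\cdot}_k$ be the $H^k$ norm, and put
\[X=\{z\in H^\sigma:\p_\nu z=0\}\subset C^3.\]
Let $\cH^0=L^2$, $\cH^1=H^1$ and $\cH^2=\{z\in H^2:\p_\nu z=0\}$. Their duals $\cH^{-j}$ have norms $\norm{\cdot}_{-j}$. These spaces form the Sobolev scale of the Neumann Laplacian. The bracket $\ip{\cdot,\cdot}$ is the complex \emph{bilinear} $L^2$ pairing. No implicit constant depends on $\al$ or $\ep$.

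\subsection{The equation in Darboux coordinates}
Choose a chart centered at $p$ in which $h(0)$ is the identity and the K\"ahler form is constant, that is, $h(z)J(z)=J_0$. Write $v$ for $u$ in this chart. For small $z\in X$ we have
\[E'(z)=-h(z)G(z)=Az+F(z),\qquad A=-\Delta+B,\]
where $F$ vanishes to second order at $0$. Equation \eqref{SF} says $(J-\al)\p_tu=-G(u)$, that is,
\begin{equation}\label{eq}
J_0v_t=Av+\cN(v),\qquad\cN(v)=F(v)+\al h(v)v_t.
\end{equation}

Fix a small $\delta_0>0$ and let $\mathcal U=\{\norm z_X\leq\delta_0\}$. For $z\in\mathcal U$ and real $\phi$,
\begin{equation}\label{coer}
E(z)\approx\ip{E'(z),z}\approx\norm z_1^2,\qquad\ip{E''(z)\phi,\phi}\approx\norm\phi_1^2.
\end{equation}
Since the energy density is quadratic in the gradient,
\begin{equation}\label{multi}
|E^{(k)}(z)(\phi_1,\dots,\phi_k)|\ls_k\norm{\phi_1}_1\norm{\phi_2}_1\prod_{l\geq3}\norm{\phi_l}_X\qquad(k\ge2).
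\end{equation}
Moreover,
\begin{equation}\label{Fp}
\norm{F(z)}_{\sigma-2}\ls\norm z_X^2,\qquad\norm{F'(z)\phi}_{j-2}\ls\norm z_X\norm\phi_j\quad(j=0,1,2).
\end{equation}
Indeed, on $\cH^2$ the operator $F'(z)$ is a second order differential operator with coefficients $O(\norm z_X)$. No boundary term occurs, because $\p_\nu z=0$. This gives $j=2$, and $j=0$ follows since $F'(z)$ is symmetric. The case $j=1$ follows from \eqref{multi}. Note also that multiplication by a smooth function of $z\in\mathcal U$ is bounded on $\cH^j$ for $|j|\leq2$.

\subsection{Some preliminary lemmas}
Put $\cD=iJ_0A$ and $D_t=-i\p_t$. Then \eqref{eq} reads
\[(D_t-\cD)v=iJ_0\cN(v).\]
On the eigenspace of $-\Delta$ with eigenvalue $\lambda$, the operator $\cD$ acts by the matrix $iJ_0(\lambda+B)$. This matrix is self-adjoint for the Hermitian form $\lambda+B$, which is comparable to $1+\lambda$ times the standard one. The moduli of its eigenvalues lie between the extreme eigenvalues of $\lambda+B$. So $\cD$ has spectrum $\fS$, and
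\begin{equation}\label{calc}
\norm{\varphi(\cD)}_{\cH^j\to\cH^j}\ls\sup_{\fS}|\varphi|,\qquad
\norm{\varphi(\cD)}_{\cH^{j-2}\to\cH^j}\ls\sup_{\om\in\fS}|\om\varphi(\om)|.
\end{equation}

\begin{lem}\label{pos}
Let $\mu$ be large, let $\Pi=\mathbf 1_{(\mu,\infty)}(\cD)$, and let $Q(z)=\ip{iJ_0z,\bar z}$. With constants independent of $\mu$,
\[
Q(z)\geq c\norm z_0^2-C\norm{(1-\Pi)z}_0^2,\qquad
\operatorname{Re}\ip{\cD z,\bar z}\geq c\norm z_1^2-C\norm{(1-\Pi)z}_1^2.
\]
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality it suffices to treat $z=\Pi z$, and we may work in one eigenspace of $-\Delta$. There $Q(z)=\ip{A\cD^{-1}z,\bar z}$, and the relevant eigenvalues of $\cD$ are comparable to $1+\lambda$. This gives the first bound. On the range of $\Pi$ we have $\cD=\lambda+O(1)$ and $\lambda\geq\mu-C$. This gives the second.
\end{proof}

The next lemma is a relative energy estimate in the spirit of \cite{Da}.

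\begin{lem}\label{rel}
Let $v$ and $a$ be smooth curves in $\mathcal U$. Suppose that $v$ solves \eqref{eq} and that $J_0a_t=Aa+\cN(a)+\varrho$. Put $w=v-a$ and $\mathcal R=E(v)-E(a)-\ip{E'(a),w}$. Then $\mathcal R\approx\norm w_1^2$, and
\begin{align*}
\frac d{dt}\big(\mathcal R-\ip{\varrho,w}\big)&\leq C\big(\norm{a_t}_X+\norm{a_t}_X^2\big)\norm w_1^2-\ip{\varrho_t,w},\\
\norm{w_t}_{-1}&\ls(1+\norm{a_t}_X)\norm w_1+\norm\varrho_{-1}.
\end{align*}
\end{lem}
\begin{proof}
The equivalence follows from \eqref{coer}. Subtracting the equations gives
\[
E'(v)-E'(a)=(J_0-\al h(v))w_t-\al(h(v)-h(a))a_t+\varrho.
\]
The matrix $J_0-\al h=h(J-\al)$ is uniformly invertible, so the bound for $w_t$ follows. Next,
\[
\frac{d\mathcal R}{dt}=\ip{E'(v)-E'(a),w_t}+\ip{E'(v)-E'(a)-E''(a)w,a_t}.
\]
By the previous identity and Young's inequality, the first term is at most $C\norm{a_t}_X^2\norm w_0^2+\ip{\varrho,w_t}$. By \eqref{multi}, the second is $O(\norm{a_t}_X\norm w_1^2)$.
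\end{proof}

\section{Local smooth solutions and polynomial growth}\label{s:loc}

\subsection{Energy estimates}
Let $v$ be a smooth solution with values in $\mathcal U$. We say that $\p_t^j\n^lv$ has \emph{weight} $2j+l$.

\begin{lem}\label{prod}
A derivative of $v$ of weight at most $m$ has $L^2$ norm $O(\norm v_m)$. A product of at least two derivatives of $v$, each of weight at most $m$ and of total weight at most $m+3$, has $L^2$ norm $O(\norm v_X\norm v_m)$.
\end{lem}
\begin{proof}
By the equation, a derivative of weight $j$ is a sum of terms $c(x,v)\n^{j_1}v\cdots\n^{j_l}v$, with $l\geq1$ and $j_1+\dots+j_l\leq j$. So it suffices to treat spatial derivatives. Factors of order at most $3$ are bounded by $C\norm v_X$, and this settles the case in which at most one factor has order above $3$. Otherwise there are $l\geq2$ factors of order above $3$. They are derivatives of $\n^3v$ of total order at most $m+3-3l\leq m-3$. By the Gagliardo--Nirenberg inequality, their product has $L^2$ norm $O(\norm{\n^3v}_{L^\infty}^{l-1}\norm v_m)$.
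\end{proof}

Let $u_k=\n_t^{k-1}\p_tu$, where $\n$ is the pull-back connection. The Jacobi operator and its bilinear form are
\begin{align*}
\cL Y&=-\operatorname{tr}\n^2Y-\operatorname{tr}R^N(Y,du)du+\n_Y\n V,\\
\mathcal I(Y,Y')&=\int_M h(\n Y,\n Y')-h(\operatorname{tr}R^N(Y,du)du,Y')+\operatorname{Hess}V(Y,Y').
\end{align*}
For small $\delta_0$ we have $\mathcal I(Y,Y)\approx\norm Y_1^2$. Put $\mathcal E_k=E(u)+\mathcal I(u_k,u_k)$.

\begin{prop}\label{energy}
We have $dE/dt\leq-c\al E$. For each $k\geq1$ we have $\mathcal E_k\approx\norm v_{2k+1}^2$ and
\begin{equation}\label{Ek}
\frac{d\mathcal E_k}{dt}\leq-c\al\mathcal E_k+C_k\norm v_X\norm v_{2k+1}\norm v_{2k}.
\end{equation}
\end{prop}
\begin{proof}
Write $\p_tu=c_\al(J+\al)G(u)$, with $c_\al=(1+\al^2)^{-1}$. Then $dE/dt=-c_\al\al\int|G|^2$, and $\int|G|^2\gtrsim E$ by \eqref{coer}.

\emph{Step 1: Equivalence of norms.}
The difference $u_k-\p_t^kv$ is a sum of products of at least two time derivatives of $v$, of total weight $2k$, with coefficients depending on $v$. Since $\p_\nu\p_t^jv=0$ for all $j$, we get $\n_\nu u_k=0$. Lemma \ref{prod} gives
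\[\norm{u_k-\p_t^kv}_1\ls\norm v_{2k},\qquad\norm{u_k}_0\ls\norm v_{2k},\qquad\norm{u_k}_1\ls\norm v_{2k+1}.\]
Conversely, in terms of the Christoffel symbols $\Gamma$ of $N$,
\[\Delta v=(\al-J(v))v_t-\Gamma(v)(\n v,\n v)+\n V(v).\]
Apply $\p_t^j$ with $j<k$, and use the Neumann elliptic estimate and Lemma \ref{prod}. This gives
\[\norm{\p_t^jv}_{2k+1-2j}\ls\norm{\p_t^{j+1}v}_{2k-1-2j}+\norm v_{2k}.\]
Hence $\norm v_{2k+1}\ls\norm{u_k}_1+\norm v_{2k}$. By interpolation, $\norm v_{2k+1}\ls\norm{u_k}_1+\norm v_0$.

\emph{Step 2: The differential inequality.}
Since $\n J=0$ and $\n_tG=-\cL u_1$,
\[
\n_tu_k=-c_\al(J+\al)(\cL u_k+r_k),\qquad r_k=\sum_{j=1}^{k-1}\n_t^{k-1-j}[\n_t,\cL]u_j.
\]
Each term of $r_k$ contains one factor coming from $u_j$ and another coming from $\p_tu$. Both have weight at least $2$. The terms involving curvature have total weight at most $2k+2$, and contain a third factor of weight at least $1$. The terms involving $V$ have total weight $2k$. In both cases, every factor has weight at most $2k-1$. So Lemma \ref{prod} with $m=2k$ gives
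\[\norm{r_k}_1\ls\norm v_X\norm v_{2k}.\]

We have $[\n_t,\n]Y=R^N(\p_tu,du)Y$, and the time derivatives of the zeroth order coefficients of $\mathcal I$ are $O(\norm v_{C^3})$. Therefore
\[
\frac d{dt}\mathcal I(u_k,u_k)=2\mathcal I(u_k,\n_tu_k)+O(\norm v_X\norm{u_k}_1\norm{u_k}_0).
\]
Integrating by parts with $\n_\nu u_k=0$, and using that $J$ is skew, we find
\[
\mathcal I(u_k,\n_tu_k)=-c_\al\al\int_M|\cL u_k|^2-c_\al\,\mathcal I(u_k,(J+\al)r_k).
\]
Finally, $\int|\cL u_k|^2\gtrsim\mathcal I(u_k,u_k)$ by coercivity. This proves \eqref{Ek}.
\end{proof}

\subsection{Local existence under the compatibility conditions}
We use the following classical fact \cite{So,Am}. Consider a system $v_t=\mathsf a(v)\Delta v+\mathsf b(t,x,v,\n v)$ with smooth coefficients and the Neumann condition, where the eigenvalues of $\mathsf a$ have positive real part. Smooth data compatible to all orders give a local smooth solution. It continues as long as its range stays in a compact subset of the domain of the coefficients and its derivatives stay bounded.

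\begin{prop}\label{local}
A smooth compatible datum with $\norm{v(0)}_X<\delta_0$ gives a unique local smooth solution. It continues as long as $\norm v_X\leq\delta_0/2$.
\end{prop}
\begin{proof}
For $\al>0$, the eigenvalues of $J+\al$ are $\al\pm i$, and the fact above gives existence.

For $\al=0$ we use parabolic regularization, as in \cite{DW,CW2}. We add a source term to retain the compatibility conditions, a device familiar from hyperbolic problems (compare \cite{RM}). By Borel's lemma, choose a smooth $f_0(x,t)$ whose Taylor series at $t=0$ is that of $G(u)$ for the formal solution. For $0<\kappa\le1$, consider
\[\p_tu=(J+\kappa)G(u)-\kappa f_0.\]
This has the same formal solution. So $u_0$ is compatible, and there is a local smooth solution.

While this solution is in $\mathcal U$, Lemma \ref{prod} and Step 1 above hold with $1+\norm v_m$ in place of $\norm v_m$. The constants depend on $f_0$ but not on $\kappa$. In Step 2, the only new term in $\n_tu_k$ is $-\kappa\n_t^kf_0$, whose $H^1$ norm is $O(1+\norm v_{2k+1})$. Thus
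\[\frac d{dt}\mathcal I(u_k,u_k)\leq C_k\big(1+\mathcal I(u_k,u_k)\big),\qquad1+\mathcal I(u_k,u_k)\approx1+\norm v_{2k+1}^2.\]
All derivatives, and in particular $\norm{v_t}_X$, are therefore bounded uniformly in $\kappa$. So the solutions exist and stay in $\mathcal U$ for a time independent of $\kappa$. A subsequence converges smoothly to a solution as $\kappa\to0$.

Uniqueness follows from Lemma \ref{rel} with $\varrho=0$. If $\norm v_X\leq\delta_0/2$ on a bounded interval $[0,t_*)$, then \eqref{Ek} bounds all derivatives. So $v$ extends smoothly to $t_*$, the map $v(t_*)$ is compatible, and we can restart.
\end{proof}

\begin{cor}\label{growth}
Let $s\geq3$ be odd.
\begin{itemize}
\item[(1)] While $v\in\mathcal U$, we have $\norm{v(t)}_1\ls\norm{v(0)}_1$ and
$\norm{v(t)}_s\ls_s(1+t)^se^{-c_s\al t}\norm{v(0)}_s$.
\item[(2)] If $\norm{v(t_0)}_X\leq\kappa$ with $\kappa$ small, the solution extends to $[t_0,t_0+c/\kappa]$. There it satisfies $\norm{v(t)}_s\ls_s\norm{v(t_0)}_s$.
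\end{itemize}
\end{cor}
\begin{proof}
Let $s=2k+1$ and $Z=e^{c_s\al t}\mathcal E_k^{1/2}$, with $c_s>0$ small. We have $\norm v_{s-1}\ls\norm v_s^{1-1/s}\norm v_0^{1/s}$ and $\norm{v(t)}_0\ls e^{-c\al t}Z(0)$. So \eqref{Ek} gives $Z'\ls Z^{1-1/s}Z(0)^{1/s}$, which proves (1). For (2), apply \eqref{Ek} first with $2k+1=\sigma$, where it gives $\mathcal E_k'\ls\mathcal E_k^{3/2}$, and then with $2k+1=s$.
\end{proof}

\section{Localization in time frequency}\label{s:freq}
In this section and the next we assume (NR), and $\ep$ is sufficiently small. Put
\[T=\ep^{-r},\qquad\ep_1=\ep^{1-\theta},\qquad\ell=\ep^{-1/8},\qquad\ell_1=\ep^{-1/4}.\]
Our goal is the following improvement of a bootstrap hypothesis.

\begin{prop}\label{boot}
There is $s$ with the following property. Let $0\le\al\leq\ep_1$, $\norm{v(0)}_s\leq\ep$ and $\ell_1\leq S\leq T$. If the solution exists on $[0,S]$ with $\norm v_X\leq\ep_1$, then $\norm v_X\ls\ep^{1-\theta/10}$ on $[0,S]$.
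\end{prop}

The hypotheses of this proposition are in force until its proof is complete. Constants may depend on $r,\sigma,\theta$, but not on $S$.

\subsection{Choice of the filters}
Fix an integer $R\geq20\sigma r$, and put
\[m_1=2R+1,\qquad m_2=4R+2,\qquad q=2(8R)^{m_2+3}.\]
Let $\gamma$ be given by (NR) for this $q$, and let $\beta=\theta/(20\sigma(1+\gamma))$. Take $\mu\in[\ep^{-\beta},2\ep^{-\beta}]$ as in Definition \ref{NR}, and set
\[\eta=\frac{\mu^{-\gamma}}{10q},\qquad K=2q\mu,\qquad L=\frac K\eta,\qquad\delta=L^3\ep_1.\]
Then
\begin{equation}\label{sizes}
L\leq\ep^{-\theta/(10\sigma)}\leq\ep^{-1/500},\qquad L^{10}\delta\leq\ep^{3/4}.
\end{equation}
Finally, fix an integer $k_0\geq(R+1)/\beta$ and an odd integer $s\geq2k_0+2\sigma+R+3$.

Define
\[\Lambda_0=\big(\{0\}\cup\{\om\in\fS:|\om|\leq\mu\}\big)+[-\eta,\eta].\]
Let $\Lambda_m$ be the sum of $(8R)^m$ copies of $\Lambda_0$, and let
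\[\Sigma_m=\big(\{\om\in\fS:\om>\mu\}\cup[K,\infty)\big)+\Lambda_m.\]
These sets increase with $m$. For $m\leq m_2+3$, every point of $\Lambda_m+\Lambda_m$ lies within $\mu^{-\gamma}/10$ of a sum of at most $q$ frequencies of modulus at most $\mu$. Hence (NR) and the choice of $K$ give
\begin{equation}\label{sep}
\Lambda_m,\ \Sigma_m,\ -\Sigma_m\ \text{ are at mutual distance at least }\eta.
\end{equation}
Also, $\Lambda_m\subset[-K,K]$ and $[K,\infty)\subset\Sigma_m\subset[-K,\infty)$.

A \emph{filter} is a real function $\chi(\xi)$ with $|\chi^{(k)}|\ls_k\eta^{-k}$ for all $k\ge0$. By mollifying indicator functions, choose filters $\varphi_m$ and $\psi_m$ equal to $1$ on $\Lambda_m$ and $\Sigma_m$ respectively, and supported in their $\eta$-neighborhoods. Take $\varphi_m$ even. If $\Lambda'_m$ is the sum of $2R$ copies of $\operatorname{supp}\varphi_m$, then
\begin{equation}\label{sums}
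\Lambda'_m\subset\Lambda_{m+1},\qquad\operatorname{supp}\psi_m+\Lambda_m'\subset\Sigma_{m+1}.
\end{equation}
We write $P_m=\varphi_m(D_t)$. The \emph{spectrum} of a function is the support of its Fourier transform in time.

\subsection{Weighted norms}
By Corollary \ref{growth}, $v$ extends to $[0,S+\ell_1]$, and there
\begin{equation}\label{apriori}
\norm v_X+\norm{v_t}_{\sigma-2}\ls\ep_1,\qquad\norm v_1\ls\ep,\qquad\norm v_s\ls\ep T^s.
\end{equation}
Multiply $v$ by a cutoff in time which is supported in this interval and equals $1$ on $[1,S+\ell_1-1]$. We still call the result $v$. Now \eqref{apriori} holds on $\Real$, and
\begin{equation}\label{eqf}
(D_t-\cD)v=iJ_0(\cN(v)+f),
\end{equation}
where $\norm f_{\sigma-2}\ls1$ and $f$ is supported in the two end intervals of length $1$. All filtered functions below are Schwartz functions of time.

Let $\rho(t)=(1+t^2/L^2)^{-15R}$. For a \emph{center} $t\in I:=[\ell_1/2,S+\ell_1/2]$, which we usually omit from the notation, put
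\[
[z]_j=\Big(\int_\Real\rho(t'-t)^2\norm{z(t')}_j^2\,dt'\Big)^{1/2},\qquad\wn z=[z]_1+[z_t]_{-1}.
\]
The pointwise analogue of $\wn z$ is $\tn z=\norm z_1+\norm{z_t}_{-1}$.

\begin{lem}\label{weights}
\begin{itemize}
\item[(1)] Let $\mathcal M(\xi)$ be a symbol with values in the bounded operators between two Hilbert spaces, with $\norm{\mathcal M^{(k)}}\ls_k\kappa L^k$ for all $k\ge0$. Then $\mathcal M(D_t)$ has norm $O(\kappa)$ between the corresponding weighted spaces. In particular, filters are bounded.
\item[(2)] If $z$ has spectrum in $[-K,K]$, then $\norm{z(t)}_j+\norm{z_t(t)}_j\ls L^2[z]_j$.
\item[(3)] We have $[z]_j\ls L^{1/2}\sup_{|t'-t|\leq\ell}\norm{z(t')}_j+\ep^{2R}\sup_\Real\norm z_j$. In particular, $[f]_{\sigma-2}\ls\ep^{2R}$.
\end{itemize}
\end{lem}
\begin{proof}
By translation, take $t=0$. By Plancherel's theorem, the norm with weight $\rho^{-1}$ is equivalent to $\sum_{k\leq30R}L^{-k}\norm{\p_\xi^k\hat z}_{L^2}$. Multiplication by $\mathcal M^*$ has norm $O(\kappa)$ for it, and (1) follows by duality. For (2), write $z$ as a convolution with a Schwartz kernel of scale $1/K$ and use the Cauchy--Schwarz inequality. Part (3) follows from $L/\ell\leq\ep^{1/10}$.
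\end{proof}

The kernel of $\p_t^kP_m$ has $L^1$ norm $O(L^{k+1})$. So $z=P_mv$ is real and satisfies
\begin{equation}\label{slow}
\norm z_X+\norm{z_t}_X+\norm{z_{tt}}_X\ls\delta,\qquad\norm z_s\ls T^s.
\end{equation}
Let $\tN(z)$ be the Taylor polynomial of $\cN(z)$ of degree $2R$ in $(z,z_t)$. The linearization of $\cN$ is
\[\cN'(z)\phi=F'(z)\phi+\al h(z)\phi_t+\al(h'(z)\phi)z_t.\]
For $z=P_mv$, Taylor's formula, \eqref{multi}, \eqref{Fp} and $\al\leq\delta$ give, at each time,
\begin{align}
\norm{\cN(v)-\tN(z)}_{-1}&\ls\delta\tn{v-z}+\delta^{2R},\label{N1}\\
\norm{\cN(v)-\tN(z)-\tN'(z)(v-z)}_{-1}&\ls\norm{v-z}_X\tn{v-z}+\delta^{2R},\label{N2}\\
\norm{\cN'(z)\phi}_{j-2}&\ls\delta(\norm\phi_j+\norm{\phi_t}_{j-2})\qquad(j=0,1),\label{N3}\\
\norm{(\cN-\tN)(z)}_{-1}\ls\delta^{2R},\qquad&\norm{(\cN-\tN)'(z)\phi}_{-1}\ls\delta^{2R}\tn\phi.\label{N4}
\end{align}
Note that $\delta^{2R}\leq\ep^{3R/2}$. By \eqref{sums}, $\tN(P_mv)$ has spectrum in $\Lambda_{m+1}$.

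We shall also use the interpolation inequality $\norm z_j\ls T^{2j}\norm z_0+T^{2j-2s}\norm z_s$. By the choice of $s$, it gives
\begin{equation}\label{interp}
\norm z_j\ls T^{2j}\norm z_0+\ep^R\qquad\text{if }0\le j\leq\sigma\text{ and }\norm z_s\ls T^s.
\end{equation}
The same holds for the norms $[\,\cdot\,]_j$.

\subsection{The slow part of the solution}
\begin{lem}\label{res}
Let $\chi$ be a filter supported in $[-2K,2K]$, at distance at least $\eta$ from $\fS$. If $\chi$ vanishes on the spectrum of a function $\Theta$, then
\[\wn{\chi(D_t)v}\ls L^2[\cN(v)-\Theta]_{-1}+\ep^R.\]
\end{lem}
\begin{proof}
By \eqref{eqf}, $\chi(D_t)v=\mathcal M(D_t)\,iJ_0(\cN(v)-\Theta+f)$, where $\mathcal M(\xi)=\chi(\xi)(\xi-\cD)^{-1}$. On the support of $\chi$ we have $|\om|/|\xi-\om|\ls L$ for $\om\in\fS$. So \eqref{calc} gives $\norm{\mathcal M^{(k)}}_{\cH^{-1}\to\cH^1}\ls L^{k+1}$. A time derivative costs at most another factor $L$. Now apply Lemma \ref{weights}.
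\end{proof}

\begin{lem}\label{iter}
Let $\chi$ be a filter supported in $[-2K,2K]$, at distance at least $\eta$ from the frequencies with $|\om|>\mu$. Put $e_m=\wn{(1-P_m)v}$. Then
\begin{align}
\wn{(1-P_{m+1})\chi(D_t)v}&\ls\ep^{1/2}e_m+\ep^R&&(0\leq m\leq m_2),\label{it1}\\
e_m&\ls\wn{(1-\chi(D_t))v}+\ep^R&&(2R\leq m\leq m_2).\label{it2}
\end{align}
\end{lem}
\begin{proof}
The filter $(1-\varphi_{m+1})\chi$ vanishes on $\Lambda_{m+1}$, which contains $\Lambda_0$. So Lemma \ref{res} applies to it with $\Theta=\tN(P_mv)$, and \eqref{N1} gives \eqref{it1}. It follows that
\[e_{m+1}\ls\wn{(1-\chi(D_t))v}+\ep^{1/2}e_m+\ep^R.\]
Iterating from $e_0\ls1$ gives \eqref{it2}.
\end{proof}

We now define
\[a=P_{m_1}v,\qquad w=v-a,\qquad W(t)=\wn w=e_{m_1}.\]
By \eqref{sep}, $\varphi_{m_1}$ and $\varphi_{m_2}$ are admissible choices of $\chi$ in Lemma \ref{iter}. Use \eqref{it2} with the first, and then \eqref{it1} with the second, taking $m=m_1-1$ each time. We obtain
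\begin{equation}\label{slaved}
e_{m_1-1}\ls W+\ep^R,\qquad\wn{P_{m_2}w}\ls\ep^{1/2}W+\ep^R.
\end{equation}

\begin{lem}\label{init}
We have $W(t)\ls\ep^R$ for $\ell_1/2\leq t\leq\ell_1$.
\end{lem}
\begin{proof}
Apply \eqref{it2} with $\chi(\xi)=\chi_*(\xi/\mu)$, where $\chi_*$ equals $1$ near $0$ and is supported in $[-1/2,1/2]$. Let $v^\flat$ be $v$ times a cutoff which equals $1$ on $[t-\ell,t+\ell]$ and is supported within distance $1$ of this interval. Lemma \ref{weights}(3) gives $\wn{v-v^\flat}\ls\ep^{2R}$. On the support of $v^\flat$ we have $\norm v_s\ls\ep$ by Corollary \ref{growth}(2). So $\wn{\p_t^{k_0}v^\flat}\ls1$ by Lemma \ref{prod}. Since $1-\chi(\xi)$ is $(\xi/\mu)^{k_0}$ times a filter,
\[\wn{(1-\chi(D_t))v}\ls\mu^{-k_0}+\ep^{2R}\ls\ep^R.\qedhere\]
\end{proof}

The filters involve future times. We must therefore show that the smallness of $w$ persists somewhat beyond the times where it is assumed.

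\begin{lem}\label{ahead}
Let $t\in[\ell_1,S]$, and suppose that
\begin{equation}\label{hyp}
W\leq\ep^{R/2}\quad\text{on }[\ell_1/2,t].
\end{equation}
Then $\tn{w(t')}\ls\ep^{R/2}$ and $\norm{w(t')}_X\ls T^{2\sigma}\ep^{R/2}$ for $|t'-t|\leq\ell$.
\end{lem}
\begin{proof}
\emph{Step 1: The residual of $a$.}
The residual in Lemma \ref{rel} is $\varrho=P_{m_1}(\cN(v)+f)-\cN(a)$. Let $a'=P_{m_1-1}v$, so that $P_{m_1}\tN(a')=\tN(a')$. Then $\varrho=\varrho_0+(\tN-\cN)(a)$, where
\[\varrho_0=P_{m_1}\big(\cN(v)-\tN(a')+f\big)+\tN(a')-\tN(a).\]
The spectrum of $\varrho_0$ lies in $[-K,K]$. By \eqref{N1}, applied to $a$ and $a'$, and by \eqref{slaved},
\[[\varrho_0]_{-1}\ls\delta(W+\ep^R)+L^{1/2}\ep^{3R/2}.\]
Lemma \ref{weights}(2), \eqref{N4} and \eqref{sizes} now give, at every time in $I$,
\begin{equation}\label{resid}
\norm\varrho_{-1}+\norm{\varrho_t}_{-1}\ls\ep^{3/4}(W+\ep^R).
\end{equation}

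\emph{Step 2: Propagation.}
Since $W(t-\ell)\leq\ep^{R/2}$, there is $t_*\in[t-\ell-1,t-\ell]$ with $\norm{w(t_*)}_1\ls\ep^{R/2}$. For $1\leq j\leq R+1$, let $I_j=[t_*,t+j\ell]\subset I$ and $\mathfrak m_j=\sup_{I_j}\tn w$. For $j\leq R$ we have
\[W\ls U_j:=\ep^{R/2}+L^{1/2}\mathfrak m_{j+1}\quad\text{on }I_j.\]
This follows from \eqref{hyp} before time $t$, and from Lemma \ref{weights}(3) after it.

On $I_j$ the function $v$ solves \eqref{eq}. Integrating the inequality of Lemma \ref{rel} from $t_*$, and using \eqref{slow} and \eqref{resid}, we get
\[\mathfrak m_j^2\ls\ep^R+\ell\delta\,\mathfrak m_j^2+\ell\ep^{3/4}U_j\mathfrak m_j+\ep^{3/2}U_j^2.\]
Hence $\mathfrak m_j\ls\ep^{R/2}+\ep^{1/2}\mathfrak m_{j+1}$. Since $\mathfrak m_{R+1}\ls1$, iteration gives $\mathfrak m_1\ls\ep^{R/2}$. The bound in $X$ follows from \eqref{interp}.
\end{proof}

\section{Almost global and global existence}\label{s:action}

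\subsection{The equation for the high frequencies}
Put
\[b=\psi_{m_2+1}(D_t)v,\qquad\err=T^{3\sigma}\ep^R\leq\ep^{17R/20}.\]

\begin{lem}\label{lin}
Under \eqref{hyp}, we have
\begin{equation}\label{eqb}
J_0b_t=Ab+\cN'(a)b+\zeta,\qquad[\zeta]_{-1}\ls\err,
\end{equation}
and $\wn b\ls W\ls\wn b+\err$. All weighted norms are centered at $t$.
\end{lem}
\begin{proof}
By \eqref{N2}, Lemma \ref{ahead} and Lemma \ref{weights}(3),
\begin{equation}\label{quad}
L^2\big[\cN(v)-\tN(a)-\tN'(a)w\big]_{-1}\ls L^{5/2}T^{2\sigma}\ep^R\le\err.
\end{equation}
For $m_1<m\leq m_2$, let
\[\chi_m(\xi)=1-\varphi_m(\xi)-\psi_m(\xi)-\psi_m(-\xi),\qquad c_m=\chi_m(D_t)v.\]
By \eqref{sep}, $\chi_m$ vanishes on $\Lambda_m\cup\Sigma_m\cup(-\Sigma_m)$. So it is supported in $[-K,K]$, at distance at least $\eta$ from $\fS$. It also vanishes on the spectrum of $a$, so $c_m=\chi_m(D_t)w$. Thus
\begin{equation}\label{dec}
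w=P_mw+b_m+\overline{b_m}+c_m,\qquad b_m=\psi_m(D_t)w.
\end{equation}

By \eqref{sums}, the functions
\begin{equation}\label{three}
\tN(a)+\tN'(a)P_mw,\qquad\tN'(a)b_m,\qquad\tN'(a)\overline{b_m}
\end{equation}
have spectra in $\Lambda_{m+1}$, $\Sigma_{m+1}$ and $-\Sigma_{m+1}$ respectively. Apply Lemma \ref{res} to $\chi_{m+1}$, with $\Theta$ the sum of these three functions. By \eqref{quad}, \eqref{N3} and \eqref{N4},
\[\wn{c_{m+1}}\ls L^2\delta\wn{c_m}+\err.\]
After the $2R$ steps from $m_1+1$ to $m_2$, we obtain $\wn{c_{m_2}}\ls\err$.

Now take $m=m_2$. The filter $\psi_{m+1}$ equals $1$ on $\Sigma_{m+1}$ and vanishes on $\Lambda_{m+1}\cup(-\Sigma_{m+1})$. Therefore
\[b=\psi_{m+1}(D_t)w=b_m+\psi_{m+1}(D_t)c_m,\]
which gives $\wn b\ls W$ and $\wn{b-b_m}\ls\err$. Of the three functions \eqref{three}, the operator $\psi_{m+1}(D_t)$ keeps the second and annihilates the others. Applying it to \eqref{eqf} gives $J_0b_t=Ab+\tN'(a)b_m+O(\err)$ in the norm $[\,\cdot\,]_{-1}$. By \eqref{N3} and \eqref{N4}, this is \eqref{eqb}.

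Finally, \eqref{dec} and \eqref{slaved} give $W\ls\wn b+\ep^{1/2}W+\err$, and the middle term is absorbed.
\end{proof}

Let $\Pi$ be the projection of Lemma \ref{pos}, for our choice of $\mu$.

\begin{lem}\label{polar}
Under \eqref{hyp}, for $j=0,1$,
\[[b_t]_{j-2}\ls[b]_j+\err,\qquad[(1-\Pi)b]_j\ls\ep^{1/2}[b]_j+L\err.\]
\end{lem}
\begin{proof}
The first bound follows from \eqref{eqb} and \eqref{N3}, after absorbing $\delta[b_t]_{j-2}$. For the second, note that $b=\psi_{m_2+2}(D_t)b$. Hence
\[
(1-\Pi)b=\mathcal M(D_t)\,iJ_0(\cN'(a)b+\zeta),\qquad\mathcal M(\xi)=\psi_{m_2+2}(\xi)(1-\Pi)(\xi-\cD)^{-1}.
\]
Let $\xi\in\operatorname{supp}\psi_{m_2+2}$, and let $\om\in\fS$ with $\om\leq\mu$. Then $\xi\geq-K$, and $|\xi-\om|\geq\eta$ by \eqref{sep}. Thus $|\om|/|\xi-\om|\ls L$. By \eqref{calc}, $\norm{\mathcal M^{(k)}}_{\cH^{j-2}\to\cH^j}\ls L^{k+1}$. Lemma \ref{weights}(1), \eqref{N3} and the first bound give
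\[[(1-\Pi)b]_j\ls L(\delta[b]_j+\err).\qedhere\]
\end{proof}

\subsection{Almost monotonicity of the action}
Define
\[\mathcal A(t)=\int_\Real\rho(t'-t)^2\,Q(b(t'))\,dt'.\]

\begin{lem}\label{action}
Under \eqref{hyp}, we have $|\mathcal A|\ls W^2$ and
\[[b]_0^2\ls\mathcal A+L^2\err^2,\qquad\mathcal A'(t)\le C\err\,\ep^{R/2}.\]
\end{lem}
\begin{proof}
The first two bounds follow from Lemmas \ref{pos}, \ref{lin} and \ref{polar}. For the last, recall that $A+F'(a)=E''(a)$ is real and symmetric. Its contribution to the derivative of $Q(b)$ therefore cancels, and \eqref{eqb} gives
\[
\frac d{dt}Q(b)=-2\al\operatorname{Im}\ip{h(a)b_t+(h'(a)b)a_t,\bar b}-2\operatorname{Im}\ip{\zeta,\bar b}.
\]
We have $b_t=i\cD b-J_0(\cN'(a)b+\zeta)$, and $h(a)$ is within $O(\delta)$ of the identity in $C^1$. So Lemmas \ref{pos} and \ref{polar} give
\begin{align*}
\int\rho^2\operatorname{Im}\ip{h(a)b_t+(h'(a)b)a_t,\bar b}\,dt'
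&\geq\int\rho^2\operatorname{Re}\ip{\cD b,\bar b}\,dt'-C\delta[b]_1^2-C\err[b]_1\\
&\geq c[b]_1^2-CL^2\err^2,
\end{align*}
where $\rho=\rho(t'-t)$. Thus
\[\mathcal A'(t)=\int\rho^2\,\p_{t'}Q(b)\,dt'\le C(L^2\err^2+\err W).\]
Both $L^2\err$ and $W$ are at most $\ep^{R/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
By Corollary \ref{growth}(2), we only need to consider $t\in[\ell_1,S]$.

\emph{Step 1: Estimate of $w$.}
By Lemma \ref{init}, \eqref{hyp} holds for $t=\ell_1$, and $|\mathcal A(\ell_1)|\ls\ep^{2R}$. Suppose that \eqref{hyp} holds for some $t\leq S$. Integrating the inequality of Lemma \ref{action} from $\ell_1$ to $t$, we find
\[[b]_0^2\ls\ep^{2R}+T\err\,\ep^{R/2}\ls T^{3\sigma+1}\ep^{3R/2}.\]
By \eqref{apriori}, $[b]_s\ls[v]_s\ls T^s$. So Lemmas \ref{lin} and \ref{polar} and \eqref{interp} give
\[W(t)\ls[b]_1+\err\ls T^2[b]_0+\err\ls T^{2\sigma}\ep^{3R/4}\leq\ep^{13R/20}.\]
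Here we used $\sigma\geq5$ and $T^\sigma\leq\ep^{-R/20}$. This strictly improves \eqref{hyp}. Since $W$ is continuous, \eqref{hyp} holds up to $t=S$. Lemma \ref{ahead} then gives
\[\norm{w(t)}_X\ls T^{2\sigma}\ep^{R/2}\leq\ep.\]

\emph{Step 2: Estimate of $a$.}
We have $Aa=J_0a_t-P_{m_1}(\cN(v)+f)$. By \eqref{Fp} and \eqref{apriori}, $\norm{\cN(v)}_{\sigma-2}\ls\ep_1^2\leq\ep$. Since $a$ has spectrum in $[-K,K]$, the Neumann elliptic estimate yields
\[[a]_\sigma\ls K[a]_{\sigma-2}+L^{1/2}\ep.\]
Interpolate $[a]_{\sigma-2}$ between $[a]_\sigma$ and $[a]_0\ls L^{1/2}\ep$. This gives $[a]_\sigma\ls L^{(\sigma+1)/2}\ep$. By Lemma \ref{weights}(2) and \eqref{sizes},
\[\norm{a(t)}_X\ls L^\sigma\ep\leq\ep^{1-\theta/10}.\]
Since $v=a+w$, the proposition follows.
\end{proof}

\subsection{The proofs of Theorems \ref{thm1} and \ref{thm3}}
\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that $\al\geq\ep_1$. With $2k+1=\sigma$, inequality \eqref{Ek} gives
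\[\mathcal E_k'\leq(-c\al+C\mathcal E_k^{1/2})\mathcal E_k.\]
Since $\mathcal E_k(0)^{1/2}\ls\ep\ll\al$, the energy $\mathcal E_k$ does not increase. So the solution is global and $\norm v_X\ls\ep$.

Now let $\al\leq\ep_1$. Let $S$ be the supremum of the times in $[0,T]$ up to which the solution exists with $\norm v_X\leq\ep_1$. By Corollary \ref{growth}(2), $S\geq\ell_1$, and the solution continues beyond $S$. Proposition \ref{boot} gives $\norm v_X\leq\ep_1/2$ on $[0,S]$. Hence $S=T$.

Uniqueness is part of Proposition \ref{local}. For $\al=0$, reversing time amounts to replacing $J$ by $-J$. This changes neither $\fS$ nor the compatibility conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Theorem \ref{thm1} with $r+1$ in place of $r$. For $t\geq\ep^{-r-1}$ we have $\al t\geq\ep^rt\geq t^{1/(r+1)}$. So for such $t$, as long as $v\in\mathcal U$, Corollary \ref{growth}(1) gives
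\[\norm{v(t)}_X\ls(1+t)^\sigma\exp\big(-ct^{1/(r+1)}\big)\,\ep\ls\ep.\]
By continuity and Proposition \ref{local}, the solution is global and \eqref{main} holds for all $t\ge0$. Corollary \ref{growth}(1) also gives exponential decay of every Sobolev norm.
\end{proof}

\section{Verification of the non-resonance condition}\label{s:NR}
We use two facts from real algebraic geometry \cite{BCR}. First, a positive semialgebraic function on a half-line $[x_0,\infty)$ is at least $x^{-\gamma}$ for some $\gamma$ and all large $x$. Second, the members of a semialgebraic family of subsets of $\Real$ have a bounded number of connected components. Arguments of this type were used for small divisors by Delort and Szeftel \cite{DS}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $0<b_1<b_2$ be the eigenvalues of $B$, and put
\[\varpi(x)=\sqrt{(x+b_1)(x+b_2)}.\]
On $(M,g/y)$ the frequencies are $\pm\varpi(y\lambda)$, where $\lambda$ runs over the Neumann eigenvalues of $(M,g)$. It suffices to fix $q$ and a compact interval $Y\subset(0,\infty)$, and to verify the condition of Definition \ref{NR} for almost every $y\in Y$.

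\emph{Step 1: Choice of $\mu$.}
By Weyl's law, there are $O(k^{d/2})$ eigenvalues below $k$. So for each large integer $k$ there is $\lambda_k^*\in[k,k+1]$ at distance at least $k^{-d}$ from all eigenvalues. Put $\mu_k=\varpi(y\lambda_k^*)$. Since $\mu_k\sim yk$, every interval $[x,2x]$ with $x$ large contains some $\mu_k$.

The quantities to be bounded from below are the moduli of
\[\Phi(y)=\varpi(y\lambda)+\iota\,\varpi(y\lambda')+\sum_{j=1}^l\pm\varpi(y\lambda_j),\qquad\iota\in\{0,1\},\quad l\leq q.\]
Here $\lambda\geq\lambda'>\lambda_k^*\geq\lambda_j$ are eigenvalues, and we take $\lambda'=\lambda$ if $\iota=0$. If $l=0$, or if $\lambda>C_0k$ with $C_0=C_0(q,Y)$ large, then $\Phi\geq1$ on $Y$. There remain $O(k^{d(q+2)/2})$ functions, whose parameters lie in the compact set
\[\mathcal P_x=\{0\leq\lambda_j,\ \ \lambda_j+x^{-d}\leq\lambda'\leq\lambda\leq C_0x\ \ \text{for }1\le j\le l\},\qquad x=k.\]

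\emph{Step 2: $\Phi$ does not vanish identically.}
For any real parameters in $\mathcal P_x$, the function $\Phi$ is real analytic on $(-b_1/\lambda,\infty)$. As $y$ decreases to $-b_1/\lambda$, the derivative of $\varpi(y\lambda)$ tends to $+\infty$, because $b_1<b_2$. The term in $\lambda'$ either does the same or stays smooth. The terms in $\lambda_j$ stay smooth, since $\lambda_j<\lambda$. So $\Phi$ does not vanish identically on any interval.

\emph{Step 3: The measure estimate.}
Let $k_1=d(q+2)+2$. For large real $x$, let $\phi(x)$ be the minimum of $\max_{Y'}|\Phi|$ over all $l$, $\iota$ and signs, all parameters in $\mathcal P_x$, and all closed intervals $Y'\subset Y$ of length $x^{-k_1}$. By Step 2 and compactness, $\phi(x)>0$. By the Tarski--Seidenberg theorem, $\phi$ is semialgebraic. Hence $\phi(x)\geq x^{-\gamma}$ for some $\gamma>0$ and all large $x$.

For each function $\Phi$ left in Step 1, the set $\{y\in Y:|\Phi(y)|<k^{-\gamma}\}$ thus has a bounded number of components, each of length at most $k^{-k_1}$. The union of these sets has measure $O(k^{-2})$. By the Borel--Cantelli lemma, almost every $y\in Y$ avoids this union for all large $k$. For such $y$ and all large $k$, every quantity in Definition \ref{NR} with $\mu=\mu_k$ is at least $k^{-\gamma}\geq\mu_k^{-2\gamma}$. This proves (NR).
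\end{proof}

\end{document}
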